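# Sharp Laws for Optimal Evasion from a Resetting Searcher

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much time can a target gain by moving when it is hunted by a resetting searcher, and which motion gains the most? For an Ornstein–Uhlenbeck target the mean capture time peaks at an intermediate correlation time, but the peak has been located only numerically and by a crossover estimate with a fitted factor. We determine it from an exact renewal relation. Let $z$ and $s$ be the target's home distance and exploration range in units of the resetting length, and let $r$ be the resetting rate. For all parameters, motion multiplies the mean capture time by at most $e^{-s^2/2}/\mathrm{erfc}(s/\sqrt2)$. For a distant home the peak follows a scaling function, with an error that we prove to be exponentially small. If the range is also wide, the optimal correlation time is $0.603\,s^2e^z/r$ and the maximal mean capture time is $0.302\,se^z/r$. For a narrow range we find the shape of the peak in closed form at every $z$. Finally, a position-dependent diffusivity attains the upper bound asymptotically without changing the stationary distribution. For a wide range it outperforms the best Ornstein–Uhlenbeck motion by a factor of $4.15$.

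***Introduction.*** Resetting a diffusing searcher to its starting point makes the mean time to find a fixed target finite [1,2]. The theory of this effect relies on the independence of successive search attempts [3,4]. A mobile target, familiar from capture and trapping problems [5,6], destroys that independence because it carries its position from one attempt to the next.

Taitelbaum, Shporer, Reuveni and Assaf [7] recently asked how such a target should move to delay capture. They considered Ornstein–Uhlenbeck (OU) motion of fixed range and derived the mean capture time (MCT) for very short and very long correlation times. The two limits imply a maximum in between. Neither expansion is valid at the maximum, so they estimated its position by equating the two and fitting a prefactor to numerical solutions. Karmakar [8] then treated a freely diffusing target, whose MCT is infinite. He approximated the searcher by a quasi-static capture rate and obtained a Bessel function $K_0$ for the amplitude of the survival tail. These works leave open the position and height of the peak, and whether another motion could do better.

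Here we address these questions with controlled errors. We first prove a ceiling on the MCT that holds for all parameters, Eq. (10). We then justify the quasi-static reduction for the OU target, with an error bound uniform in the range, Eq. (14). This gives the optimum without any fitted constant, Eqs. (25), (26) and (28). Last, we show that the ceiling is the asymptotically exact optimum over all diffusions with the same stationary distribution, Eq. (29).

***Model.*** We use the model of Ref. [7]. A searcher $X_t$ with diffusion coefficient $D$ starts at the origin and is reset there at rate $r$. An independent OU target $Y_t$ starts at its home $x_0>0$ and has stationary variance $\sigma^2$ and correlation time $\tau$. The capture time $T$ is the first time at which $X_t=Y_t$. A reset jump across the target does not count.

We measure time in units of $1/r$ and length in units of $\sqrt{D/r}$, and write

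$$z=x_0\sqrt{r/D},\quad \gamma=\sigma/x_0,\quad s=\gamma z,\quad S=1+s,\quad \rho=r\tau .$$

The displacement from home is $u=y-z$, and $U_t=Y_t-z$. Let $\omega$ be the Gaussian density with mean $z$ and variance $s^2$. The target has generator

$$Lf=\omega^{-1}(a\,\omega f')' . \tag{1}$$

For the OU target $a=s^2/\rho$, so that $Lf=(s^2f''-uf')/\rho$. We shall also allow any smooth diffusivity $a(y)$ bounded between two positive constants. All these motions have the same stationary density $\omega$.

The dimensionless MCT is $\mathcal T$, and its frozen-target value is $\mathcal T_\infty=e^z-1$ [1]. For the OU target we write $\mathcal T_{\max}=\sup_\rho\mathcal T$ and let $\rho_\star$ be any maximizer. The letters $C$ and $c$ denote positive constants, which are absolute unless stated otherwise.

Reference [7] found $\mathcal T\simeq\rho\,\Phi(\gamma)$ as $\rho\to0$, where $\rho\Phi$ is the target's mean passage time to the origin. It also found $\mathcal T\simeq\mathcal T_\infty(1+\mathcal A/\rho)$ as $\rho\to\infty$, where $\mathcal A=s^2e^z$. Its estimate of $\rho_\star$ is the crossing point

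$$\rho_\times=\frac{\mathcal T_\infty}{2\Phi}\Big[1+\sqrt{1+4\Phi\mathcal A/\mathcal T_\infty}\Big]. \tag{2}$$

***Exact relations and a ceiling on the gain.*** Let $n(y)dy$ be the mean time that the target spends in $dy$ before capture, so that $\mathcal T=\int n$. Dynkin's formula gives

$$\langle f(Y_T)\rangle=f(z)+\int n\,Lf . \tag{3}$$

Write $n=\omega\phi$. Since $\langle f(Y_T)\rangle-f(z)=\int f'(y)\{\Pr[Y_T>y]-\mathbf 1_{y<z}\}dy$ and $f$ is arbitrary,

$$a\omega\phi'=\begin{cases}\Pr[Y_T<y],&y<z,\\-\Pr[Y_T>y],&y>z.\end{cases} \tag{4}$$

This is the classical relation between an occupation density and a stopped distribution [9]. It shows that both $\phi$ and $n$ increase up to $z$ and decrease beyond it. Slicing $\phi$ into level sets shows that *$n$ is a positive superposition of restrictions of $\omega$ to intervals containing $z$*. We call this the interval decomposition.

Next let $T_0$ be the meeting time without resetting, starting from $X_0=0$ and $Y_0=y$, and define

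$$\mathcal Kf(y)=\langle e^{-T_0}f(Y_{T_0})\rangle_y .$$

Then $p=\mathcal K1$ is the probability that a single search excursion ends in capture. One excursion starts at time zero. Resets occur at unit rate, so on average $n(y)dy$ further excursions start with the target in $dy$. Summing over excursions gives the renewal relation

$$\langle f(Y_T)\rangle=\mathcal Kf(z)+\int n\,\mathcal Kf,\qquad\text{and hence}\qquad \int np=1-p(z). \tag{5}$$

We now bound $p$ from below. The maximum $M$ of the searcher during an excursion satisfies $\Pr[M>y]=e^{-y}$. Both $M$ and the time $t_M$ at which it is reached are independent of the target. A target starting at $y>0$ is caught whenever $Y_{t_M}\le M$.

Let $\mu$ be $\omega$ conditioned on $y>z$. A target started from $\mu$ has density at most $2\omega$ at all times, so its law stays stochastically below $\mu$. One-dimensional diffusions preserve stochastic order. The same therefore holds for a target started from $\omega$ conditioned on any interval $I\subset(0,\infty)$ containing $z$. The $\omega$-average of $p$ over $I$ is thus at least $\int\mu\,e^{-y}=e^{-z}/B$, where

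$$B(s)=\frac{e^{-s^2/2}}{\mathrm{erfc}(s/\sqrt2)},\qquad \sqrt{\pi/2}\,s\le B\le1+\sqrt{\pi/2}\,s . \tag{6}$$

The mirror argument applies to an interval $(y_1,0)$, with $\mu$ replaced by $\omega$ conditioned on $y<0$. The average of $p$ there is at least $1/B$, because the overshoot of a Gaussian beyond a level decreases stochastically as the level moves outward. The interval decomposition and Eq. (5) give

$$e^{-z}\int_0^\infty n+\int_{-\infty}^0n\le B\,[1-p(z)] . \tag{7}$$

Finiteness of $\mathcal T$ need not be assumed here. The argument applies first to $\min(T,t)$, for which $\int np\le1-p(z)$, and one then lets $t\to\infty$.

For the OU target, put $h_0=1$, $h_1=u$, $h_2=u^2-s^2$ and $q_j=\sqrt{1+j/\rho}$. Since $Lh_j=-jh_j/\rho$, the process $e^{-t+q_jX_t}h_j(U_t)$ is a martingale in the absence of resetting. If $y>0$, then $X_t<Y_t$ on the event $T_0>t$, so this event contributes $O(e^{-t})$ to its mean. Optional stopping gives

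$$\mathcal K(h_je^{q_jy})=h_j\qquad(y>0). \tag{8}$$

Applying $\mathcal K$ to the inequality $e^u-ue^{q_1u}\le(1-u)e^u\le1$ yields

$$p(y)\ge e^{-z}-ue^{-q_1z}\qquad(y>0). \tag{9}$$

In particular $p(z)\ge e^{-z}$. Equation (7) now gives our first result, valid for all parameter values:

$$\boxed{\ \mathcal T\le B(s)\,\mathcal T_\infty\ \text{ for every }\rho,\qquad \mathcal T\le B(s)\,e^z\ \text{ for every }a(y).\ } \tag{10}$$

Until Eq. (29) the target is OU. We shall need the pointwise bounds

$$p(y)\ge\tfrac12e^{-|y|}\quad(y<0\text{ or }y\ge z),\qquad p(y)\ge\tfrac12e^{-y-z^2/\rho}\quad(0<y<z). \tag{11}$$

For $y\ge z$, the first follows from $\Pr[Y_t\le y]\ge1/2$ evaluated at $t_M$. The case $y<0$ is its mirror image. For the second, use $\Pr[Y_t\le y+zt/\rho]\ge1/2$ and the maximum of $X_t-zt/\rho$ over an excursion. That maximum is exponential with rate at most $1+z/\rho$.

***Slow target: $\rho\gg S^2$.*** A slow target at $y$ should be caught at a rate close to $e^{-y}$. This is the quasi-static approximation of Ref. [8]. For a confined target it leads to a diffusion equation with a sink, of the type introduced by Agmon and Hopfield [10].

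Measure time in units of $e^z$, and let $G(u)$ be the mean lifetime of the OU process killed at rate $e^{-u}$. It satisfies

$$G''-\frac{u}{s^2}G'=\lambda\,(e^{-u}G-1),\qquad\lambda=\frac{\rho}{\mathcal A},\qquad F(\lambda,s)\equiv G(0). \tag{12}$$

Let $\psi(u)$ be the probability of reaching $u_1$ alive from $u$. By symmetry of the Green function [11], the occupation density of the killed process started at $u_1$ is proportional to $\omega\psi$. Killing is certain, so

$$G(u_1)=\int\omega\psi\Big/\int\omega\psi\,e^{-u}. \tag{13}$$

The function $\psi$ decreases away from $u_1$. Slicing it into level sets shows that $1/G(u_1)$ is at least the $\omega$-average of $e^{-u}$ over $u>u_1$. Hence $G(u)\le Be^u$ for $u\ge0$, and $F\le B$. Monotone coupling shows that $G$ is increasing.

We now prove that, for all $z\ge1$, $s>0$ and $\rho>0$,

$$\boxed{\ \big|e^{-z}\mathcal T-F(\rho/\mathcal A,s)\big|\le Cz^4S\Big(e^{-z}+\frac{S^2}{\rho}\Big).\ } \tag{14}$$

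Both terms on the left lie in $[0,B]$, so we may assume $z\ge4$ and $\rho\ge4z^2S^2$. Equations (5) and (11) then give $\int n\,e^{-|y|}\le C$.

Put $\theta=\rho e^{-z}=\lambda s^2$ and $\Delta=S(1+S^2/\theta)$. Define $g=e^zG$ and $v=e^{-u}G$, so that $Lg=v-1$. Equating (3) and (5) for $f=g$ gives the exact identity

$$\mathcal T-e^zF=-\mathcal Kg(z)-\int n\,(\mathcal Kg-v). \tag{15}$$

We must bound its right-hand side by $Cz^4\Delta$. This takes three steps.

*(i) Bounds on the reduced solution.* We claim that

$$V\equiv\sup v\le Cz\Delta,\qquad0\le G'/\lambda\le Cz\Delta . \tag{16}$$

Define $u_0$ by $e^{-u_0}=e+2(s^2+z)/\theta$. Then $-z\le u_0\le-1$, and $(s^2-u)e^u\le\theta/2$ for $u\le u_0$. On this half-line $Be^{u-u_0}$ is therefore a supersolution of Eq. (12). It dominates $G$ at $u_0$, and hence for all $u\le u_0$ by the Feynman–Kac formula. Also $G\le B$ on $[u_0,0]$, and $v\le B$ for $u\ge0$. Thus $V\le Be^{-u_0}\le Cz\Delta$.

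For $u>0$, the difference $G(u+\delta)-G(u)$ is at most the mean time to descend from $u+\delta$ to $u$ without killing. Therefore

$$G'/\lambda\le e^{u^2/2s^2}\int_u^\infty e^{-t^2/2s^2}dt\le\min\big(\sqrt{\pi/2}\,s,\ s^2/u\big).$$

For $u\le0$, Eq. (12) gives $G''\le\lambda V$. Hence $G'(u)\le G(u)-G(u-1)+\lambda V\le B+\lambda V$. Since $B/\lambda\le C\Delta$, this proves Eq. (16).

Integrating the two bounds for $u>0$ also gives $G\le B+C\lambda s|u|$ and $G\le eB+\theta\ln\max(1,u)$ for all $u$. Direct differentiation now yields

$$|Lv|=e^{-y}\Big|v-1+\frac{G-2G'}{\lambda}+\frac{uG}{\theta}\Big|\le Cz\Delta\,(1+u^2)e^{-y}. \tag{17}$$

*(ii) Excursions starting at $y>0$.* Define $W(x)=e^{-x}$ for $x\le0$ and $W(x)=(1+x/2)^{-2}$ for $x>0$. This function is continuously differentiable and obeys

$$W\ge e^{-x},\qquad W''\le\tfrac32W,\qquad 0\le-W'\le W,\qquad -xW'\le2W .$$

For both $f(y)=W(y-z)$ and $f(y)=W(-y)$ it follows that

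$$Lf\le\frac{\frac32s^2+z+2}{\rho}\,f\le\frac{f}{2z}. \tag{18}$$

Weight the searcher's paths by the martingale $e^{X_t-t}$, and mark the new averages by a star. The searcher acquires drift $2$, the target is unchanged, and the two meet with probability one. Since $g=e^yv$ and $X_{T_0}=Y_{T_0}$,

$$\mathcal Kg(y)=\langle v(Y_{T_0})\rangle_y^*=v(y)+\Big\langle\int_0^{T_0}Lv(Y_t)\,dt\Big\rangle_y^* .$$

In particular $\mathcal Kg(z)\le V$.

The event $T_0>t$ requires $X_t<Y_t$. Given $Y_t$, this has starred probability at most $e^{(Y_t-t)/z}$, by Markov's inequality for $e^{-X_t/z}$. Moreover $(1+u^2)e^{-y+y/z}\le Cz^2e^{-z}W(u)$. Equations (17) and (18) therefore give

$$|\mathcal Kg-v|(y)\le Cz^3\Delta\,e^{-z}\int_0^\infty e^{-t/z}\langle W(U_t)\rangle_y\,dt\le Cz^4\Delta\,e^{-z}W(u).$$

It remains to see that $\int_0^\infty n\,e^{-z}W(u)\le C$. On $(0,z)$ the integrand is $ne^{-y}$. Beyond $z$, the density $n$ decreases, $\int_z^{z+1}n\le Ce^z$, and $W$ is bounded and integrable.

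*(iii) Excursions starting at $y<0$.* We have $g\le Ve^y\le VW(-y)$ everywhere, and $e^{-t}W(-Y_t)$ is a supermartingale by Eq. (18). Thus $\mathcal Kg\le VW(-y)$. Since $n$ increases on $y<0$ and $\int_{-1}^0n\le C$, we obtain $\int_{-\infty}^0n\,\mathcal Kg\le CV$.

For the last term, use $v=1+Lg$ and integrate by parts. Since $\phi'\ge0$ and $g'\ge0$,

$$\int_{-\infty}^0nv\le\int_{-\infty}^0n+n(0)\,a\,g'(0)\le B+Cz\Delta .$$

Here we used Eq. (7), the bound $n(0)\le\int_0^1n\le C$, and $ag'=G'/\lambda$. Inserting (ii) and (iii) into Eq. (15) proves Eq. (14).

***Fast target: $\rho\ll S^2e^z$.*** To find the global maximum we must exclude a higher peak at small $\rho$, where Eq. (14) is uninformative. For all $z\ge1$, $s>0$ and $\rho>0$ we have

$$\mathcal T\le\mathcal T_\infty+Cz^2\,(S+\rho/S). \tag{19}$$

To prove this, note that Eqs. (5) and (11) give $n(-1)\le\int_{-1}^0n\le2e$.

If $s\ge z$, then $\omega\ge c/s$ on $[-1,z]$. Hence $\phi(-1)\le Cs$, and Eq. (4) gives $\phi'\le C\rho/s$ on that interval. It follows that $\mathcal T\le\phi(z)\le C(s+z\rho/s)$.

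If $s<z$, we use the following consequence of Eqs. (5) and (9), which holds for all parameters:

$$\int_0^\infty n\le\mathcal T_\infty+e^{(1-q_1)z}\int_0^\infty nu . \tag{20}$$

Since $u\omega=-s^2\omega'$, integration by parts and Eq. (4) give $\int_{-1}^\infty nu\le s^2n(-1)+\rho(z+1)$. Removing $[-1,0]$ from the integral adds at most $2e(z+1)$. The negative half-line adds at most $B$ to $\mathcal T$, by Eq. (7). Thus $\mathcal T\le\mathcal T_\infty+Cz(S+\rho)$, which implies Eq. (19) because $S\le2z$.

For large $z$ the slow and fast regimes overlap, so together they cover every correlation time.

***The scaling function.*** Let $\nu(u)$ be the occupation density of the killed process started at home. Then $\int\nu=F$ and $\int\nu e^{-u}=1$, and $\nu/\omega$ decreases away from $u=0$. In particular $\int_0^1\nu\le e$, and $\nu\le e$ for $u\ge1$. The Feynman–Kac formula reads

$$\lambda f(0)=\int\nu\,\big[\lambda e^{-u}f-f''+uf'/s^2\big]. \tag{21}$$

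Take $f=\min(u^2/\eta^2,1)$. Then $uf'\ge0$ and $f''\le2\eta^{-2}\mathbf 1_{|u|<\eta}$ as a measure, so

$$\int_{|u|>\eta}\nu e^{-u}\le\frac{2e^\eta}{\lambda\eta^2},\qquad F\le e+\frac{2e^2B}{\lambda}. \tag{22}$$

The second bound uses $\eta=1$ and $\int_1^\infty\nu\le eB\int_1^\infty\nu e^{-u}$, which again follows by slicing.

For $s$ in a compact subset of $(0,\infty)$ we now know both ends of the curve, uniformly in $s$. As $\lambda\to0$, Eq. (13) with $\psi\to1$ gives $F\to e^{-s^2/2}<1$. As $\lambda\to\infty$, Eq. (22) shows that $\nu$ concentrates at $u=0$, with tails of order $\omega/\lambda$. The choice $f=e^u$ in Eq. (21) then gives $\lambda(F-1)\to1$, in agreement with Ref. [7]. The continuous function $F$ therefore has a maximum $F_\star(s)>1$ at finite $\lambda$.

For large $s$ we can compute $F$. Put $\xi=2\sqrt\lambda$ and $k(u)=2K_0(\xi e^{-u/2})$. This is the zero mode found in Ref. [8] for a free target. It satisfies $k''=\lambda e^{-u}k$, $0<k'<1$ and $1-k'\le C\xi e^{-u/2}$.

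To account for confinement, let $m=0$ for $u\le0$ and

$$m'(u)=e^{u^2/2s^2}\mathrm{erfc}\big(u/\sqrt2s\big)-1\qquad(u>0).$$

With $\alpha=\sqrt{2/\pi}/s$, we have for $u>0$

$$m''-um'/s^2=-\alpha+u/s^2,\qquad -m/\alpha=u^2/2+O(u^3/s).$$

Inserting $f=k+m$ into Eq. (21) gives exactly

$$\alpha\int_0^\infty\nu=\lambda k(0)-\lambda\int\nu e^{-u}m+\frac1{s^2}\int\nu\,u\,(\mathbf 1_{u>0}-k').$$

The last integral is $O(1+\sqrt\lambda)$, by the bounds on $\nu$ and $k'$. Hence, for $s\ge1$ and all $\lambda$,

$$F=\sqrt{2\pi}\,s\lambda K_0(\xi)+\int\nu\chi+O\Big(\frac{1+\lambda}{s}\Big), \tag{23}$$

where $\chi=1$ for $u<0$ and $\chi=\frac12\lambda u^2e^{-u}$ for $u>0$. The middle term is $O(1+\lambda)$.

To evaluate that term for $\lambda$ in a compact subset of $(0,\infty)$, take $f(u)=\int\Gamma(u,u')\chi(u')du'$. Here $\Gamma$ is the Green function of $e^{-u}-\lambda^{-1}\partial_u^2$,

$$\Gamma(u,u')=2\lambda\,I_0\big(\xi e^{-\max(u,u')/2}\big)\,K_0\big(\xi e^{-\min(u,u')/2}\big).$$

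This $f$ is bounded, because $\int\Gamma e^{-u'}du'=1$ and $\Gamma\le C(1+u')$ for $u'>0$. It satisfies $f''=\lambda(e^{-u}f-\chi)$, so $f'=O(e^{-u/2})$. Equation (21) then gives $\int\nu\chi=f(0)+O(s^{-2})$. Integrating the part of $f(0)$ with $u'>0$ twice by parts, we find

$$
\begin{aligned}
F(\lambda,s)&=sF_0(\lambda)+F_1(\lambda)+O(1/s),\qquad F_0=\sqrt{2\pi}\,\lambda K_0(2\sqrt\lambda),\\
F_1&=\xi^2\Big[I_0(\xi)\int_\xi^\infty\frac{K_0(t)}{t}\,dt+K_0(\xi)\int_0^\xi\frac{I_0(t)-1}{t}\,dt\Big].
\end{aligned} \tag{24}
$$

The function $F_0$ vanishes at both ends and is stationary where $2K_0(\xi)-\xi K_1(\xi)=0$. Any root has $\xi<2$, because $K_1>K_0$. The derivative of the left-hand side at a root is $(\xi-4/\xi)K_0<0$. The maximum is therefore unique and nondegenerate. Evaluating the Bessel series gives

$$\lambda_0\approx0.603,\qquad F_0(\lambda_0)\approx0.302,\qquad F_1(\lambda_0)\approx0.465 .$$

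The decimals below stand for these exact constants.

***The maximum and the optimal evasion strategy.*** Fix $s_0>0$ and let $z\to\infty$, with $s\ge s_0$ otherwise arbitrary. Constants may now depend on $s_0$.

There is a compact interval $J\subset(0,\infty)$ such that, for all $s\ge s_0$,

$$F_\star\ge1+cS,\qquad F\le F_\star-cS\quad\text{for }\lambda\notin J .$$

For large $s$ this follows from Eqs. (22) and (23). For the remaining $s$ it follows from the two limits of $F$ found above.

If $\lambda\le z^{-3}$, Eq. (19) gives $e^{-z}\mathcal T\le1+CS/z$. If $\lambda\ge z^{-3}$, the error in Eq. (14) is at most $Cz^7e^{-z}S$. For large $z$, every maximizer therefore has $\lambda\in J$, where the error is $O(z^4e^{-z}S)$. We conclude that, uniformly in $s\ge s_0$,

$$\boxed{\ \mathcal T_{\max}=e^zF_\star(s)\big[1+O(z^4e^{-z})\big],\ } \tag{25}$$

and that $F(\rho_\star/\mathcal A,s)$ equals $F_\star(s)$ to the same relative accuracy.

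On $J$ we have $F_0(\lambda)\le F_0(\lambda_0)-c(\lambda-\lambda_0)^2$, and $F_1$ is Lipschitz. Equations (24) and (25) thus give

$$
\boxed{\begin{aligned}
\rho_\star&=\big[0.603+O(s^{-1}+z^2e^{-z/2})\big]\,s^2e^z,\\
\mathcal T_{\max}&=\big[0.302\,s+0.465+O(s^{-1}+sz^4e^{-z})\big]\,e^z .
\end{aligned}} \tag{26}
$$

Since $s=\gamma z$, these laws apply at every fixed $\gamma$ as $z\to\infty$. The first has a simple meaning. The time $\rho/s^2$ that the target needs to diffuse across one resetting length should be $0.603$ times the frozen-target MCT.

Equation (26) revises two conclusions of Ref. [7]. At fixed $\gamma$ and large $z$, Eq. (2) gives $\rho_\times\simeq se^z/\sqrt{\Phi}$. Therefore

$$\frac{\rho_\star}{\rho_\times}\simeq0.603\,\gamma\sqrt{\Phi(\gamma)}\;z,\qquad\frac{\mathcal T_{\max}}{\rho_\star}\simeq\frac{0.501}{\gamma z}. \tag{27}$$

The factor needed to calibrate the crossover estimate is thus unbounded and grows linearly with $z$. This is consistent with the values $3.5$, $4.9$, $9.2$ and $16.0$ fitted in Ref. [7] at $z=1$, $2.35$, $5.5$ and $10$. The nearly linear relation observed there between $\mathcal T_{\max}$ and $\rho_\star$ reflects their common factor $e^z$. Their ratio in fact tends to zero.

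*Narrow range.* For $s\to0$ we can treat any fixed $z>0$, and constants may now depend on $z$. Put $\ell=\ln(1/s)$. The interval decomposition and Eq. (10) give

$$\int n\cosh(u/s)\le C,\qquad\int_{-\infty}^0n\,(1+u^2)\le Ce^{-z^2/4s^2}.$$

If $\rho<\ell^{-3}$, then $q_1>\ell^{3/2}$, and Eq. (20) shows that $\mathcal T\le\mathcal T_\infty+o(s^2)$.

If $\rho\ge\ell^{-3}$, then $q_j=O(\ell^{3/2})$, and Eq. (3) gives $\langle\cosh(U_T/s)\rangle\le C\ell^3$. Apply Eq. (5) to $f=h_je^{q_jy}$ and use Eq. (8). By the Cauchy–Schwarz inequality, excursions starting at $y<0$ contribute at most $\langle f(Y_T)^2\rangle^{1/2}(\int_{-\infty}^0n)^{1/2}$, which is smaller than any power of $s$. Eliminating $\int nh_j$ with Eq. (3), we obtain up to such errors

$$\mathcal T+1=e^z\langle e^{U_T}\rangle,\qquad\big\langle h_j(U_T)\,(\rho+je^{q_jY_T})\big\rangle=(\rho+j)\,h_j(0)\quad(j=1,2).$$

Expanding the exponentials in $U_T$ gives, with errors $O(s^3\ell^6)$,

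$$\langle U_T^2\rangle=\frac{2s^2(e^{q_2z}-1)}{\rho+2e^{q_2z}},\qquad\langle U_T\rangle=-\frac{q_1e^{q_1z}\langle U_T^2\rangle}{\rho+e^{q_1z}} .$$

Hence, uniformly in $\rho\ge\ell^{-3}$,

$$\boxed{\ \mathcal T=\mathcal T_\infty+s^2e^z\,\frac{(e^{q_2z}-1)\,[\rho-(2q_1-1)e^{q_1z}]}{(\rho+2e^{q_2z})(\rho+e^{q_1z})}+o(s^2).\ } \tag{28}$$

At large $\rho$ the correction reduces to the term $\mathcal T_\infty\mathcal A/\rho$ of Ref. [7], but Eq. (28) also describes the peak. As $s\to0$, every limit point of $\rho_\star$ maximizes the explicit fraction. That fraction can be positive only if $\rho>e^z$, whereas $\rho_\times\to0$ in this limit. For large $z$ the fraction tends to $(\theta-1)/[(\theta+1)(\theta+2)]$, with $\theta=\rho e^{-z}$. The optimum then approaches $\rho_\star=(1+\sqrt6)e^z$, with relative gain $(5-2\sqrt6)s^2$.

*The best diffusion.* Can a target with the same stationary distribution do better than the best OU target? Fix $s$ and take $a(y)=e^{-z}d(u)$, with $d$ independent of $z$. On the time scale $e^z$, the law of the path $U$ is then independent of $z$.

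On this scale the durations of the search excursions vanish, and their maxima are independent unit exponentials. The excursions that exceed $z+u$ therefore converge, jointly in $u$, to Poisson processes of rate $e^{-u}$. Given the continuous path $U$, the survival probability converges to $\exp(-\int_0^te^{-U_{t'}}dt')$. By Fatou's lemma, $\liminf e^{-z}\mathcal T$ is at least the lifetime (13), computed with diffusivity $d$ and $u_1=0$.

Choose $d=1/\delta$ for $u\ge0$ and $d=\delta$ for $u\le-\eta$, with a smooth interpolation in between. As $\delta\to0$, we have $\psi\to1$ for $u>0$ and $\psi\to0$ for $u<-\eta$. Letting $\eta\to0$ afterward, the ratio (13) tends to $B$. Together with Eq. (10), this proves that for every $s>0$

$$\boxed{\ \lim_{z\to\infty}\ \sup_{a(\cdot)}\ \frac{\mathcal T}{\mathcal T_\infty}=\frac{e^{-s^2/2}}{\mathrm{erfc}(s/\sqrt2)} .\ } \tag{29}$$

An asymptotically optimal target thus moves slowly on the searcher's side of its home and quickly on the far side, both relative to the time scale $e^z$. For a wide range it outlives the best OU target by the factor $B/F_\star\to\sqrt{\pi/2}/F_0(\lambda_0)\approx4.15$.

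***Conclusion.*** Although successive search attempts are correlated, they obey an exact renewal relation for the target's occupation density. From it we obtained a ceiling on the MCT for all parameters. We also obtained the height and position of the peak for a distant home, and its shape for a narrow range at any distance. These results replace the fitted crossover estimate and show that it does not have the scaling of the true optimum.

Some questions remain open. We have not evaluated the constant in Eq. (14), so at moderate $z$ and $s$ the only numerical guarantee is the ceiling (10). We have also not proved that $F(\lambda,s)$ has a single maximizer at intermediate $s$.

For a distant home and a wide range, tuning the correlation time secures about a quarter of the survival time available to a diffusing target with a given stationary distribution. The rest requires a mobility that depends on position.

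---

[1] M. R. Evans and S. N. Majumdar, Diffusion with stochastic resetting, Phys. Rev. Lett. **106**, 160601 (2011).

[2] M. R. Evans, S. N. Majumdar, and G. Schehr, Stochastic resetting and applications, J. Phys. A **53**, 193001 (2020).

[3] A. Pal and S. Reuveni, First passage under restart, Phys. Rev. Lett. **118**, 030603 (2017).

[4] A. Chechkin and I. M. Sokolov, Random search with resetting: A unified renewal approach, Phys. Rev. Lett. **121**, 050601 (2018).

[5] S. Redner and P. L. Krapivsky, Capture of the lamb: Diffusing predators seeking a diffusing prey, Am. J. Phys. **67**, 1277 (1999).

[6] M. Moreau, G. Oshanin, O. Bénichou, and M. Coppey, Pascal principle for diffusion-controlled trapping reactions, Phys. Rev. E **67**, 045104 (2003).

[7] A. Taitelbaum, M. Shporer, S. Reuveni, and M. Assaf, Optimal evasion from a resetting searcher, arXiv:2609.28126 (2026).

[8] M. Karmakar, Searching for a diffusing target with resetting, arXiv:2612.20109 (2026).

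[9] R. V. Chacon and J. B. Walsh, One-dimensional potential embedding, in *Séminaire de Probabilités X*, Lecture Notes in Mathematics Vol. 511 (Springer, Berlin, 1976), p. 19.

[10] N. Agmon and J. J. Hopfield, Transient kinetics of chemical reactions with bounded diffusion perpendicular to the reaction coordinate: Intramolecular processes with slow conformational changes, J. Chem. Phys. **78**, 6947 (1983).

[11] A. N. Borodin and P. Salminen, *Handbook of Brownian Motion: Facts and Formulae*, 2nd ed. (Birkhäuser, Basel, 2002).
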